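\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)},leftmargin=*}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{mainprop}[maintheo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}_{g,d}(Y)}
\newcommand{\Lp}{\mathcal{L}_{\mathrm{plane}}}
\newcommand{\Lq}{\mathcal{L}_{\mathrm{quadric}}}
\DeclareMathOperator{\Pic}{Pic}

\title{On weak-Fano blow-ups of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
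We give a short proof of the theorem of Blanc and Lamy describing the smooth curves on a smooth cubic threefold whose blow-up is weak-Fano. The proof uses no classification of threefolds and no irreducibility theorem for Hilbert schemes. One clause of the original statement turns out to be false: for a curve of genus $2$ and degree $6$, the anticanonical morphism need not be small. We show that it is divisorial exactly when the cubic and the curve are preserved by a common reflection of $\p^4$, and we give an example. All the other assertions are proved as stated.
\end{abstract}
\maketitle

\section*{Introduction}

A smooth projective threefold $X$ is \emph{weak-Fano} if $-K_X$ is nef and big. A large multiple of $-K_X$ then defines a birational morphism, the \emph{anticanonical morphism}. When $X$ is not Fano, this morphism is called \emph{divisorial} if it contracts a surface, and \emph{small} otherwise. In Picard number $2$, the small case is the one that leads to a flop and to a Sarkisov link.

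Blanc and Lamy \cite{BL} found all weak-Fano threefolds obtained by blowing up a smooth irreducible curve $C$ on a smooth complex cubic threefold $Y\subset\p^4$. Their answer depends on the \emph{type} $(g,d)$ of $C$, that is, on its genus and degree, through two lists:
\begin{align*}
\Lp &= \{(0,1),\,(0,2),\,(0,3),\,(1,3),\,(1,4),\,(4,6)\},\\
\Lq &= \{(0,4),\,(0,5),\,(1,5),\,(2,6)\}.
\end{align*}
A line $\ell\ne C$ is \emph{$m$-secant} to $C$ if $\ell\cap C$ has length at least $m$. We write $\Hilb$ for the Hilbert scheme of smooth irreducible curves of type $(g,d)$ on $Y$. A \emph{reflection} is an involution of $\p^4$ that fixes a hyperplane pointwise, and we call $C$ \emph{symmetric} if some reflection preserves both $Y$ and $C$.

\begin{maintheo}\label{Thm:A}
Let $X$ be the blow-up of a smooth cubic threefold $Y\subset\p^4$ along a smooth irreducible curve $C$ of type $(g,d)$.
\begin{enumerate}
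\item\label{A1} Suppose that $X$ is weak-Fano. Then $(g,d)\in\Lp$ if $C$ lies in a hyperplane, and $(g,d)\in\Lq$ if it does not. Furthermore, no line of $Y$ is $3$-secant to $C$, the system $|-K_X|$ is base-point-free, and some smooth hyperquadric section of $Y$ contains $C$.
\item\label{A2} Suppose that $(g,d)\in\Lp$. Then $X$ is weak-Fano. It is Fano for the types $(0,1)$ and $(1,3)$. Its anticanonical morphism is divisorial for $(1,4)$ and $(4,6)$, and small for $(0,2)$ and $(0,3)$.
\item\label{A3} Suppose that $(g,d)\in\Lq$ and that no line of $Y$ is $3$-secant to $C$. Then $X$ is weak-Fano. Its anticanonical morphism is small, unless $C$ is a symmetric curve of type $(2,6)$, in which case it is divisorial.
\item\label{A4} For $(g,d)\in\Lq$, the curves that have no $3$-secant line in $Y$ and are not symmetric form a non-empty dense open subset of $\Hilb$.
\end{enumerate}
\end{maintheo}

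This is \cite[Theorem~A]{BL}, with one difference: there, the morphism in \ref{A3} is asserted to be small without exception. That clause cannot be proved, because the exception does occur.

\begin{mainprop}\label{Prop:B}
In $\p^4$, with coordinates $[x_0:x_1:x_2:x_3:y]$, let
\begin{align*}
Y&=\{(x_0+2x_3)\,y^2=x_0^3+2x_1^3+x_2^3+2x_3^3\},\\
C&=\{[s^3:s^2t:st^2:t^3:y]\mid y^2=s^6+t^6\}.
\end{align*}
Then $Y$ is smooth, $C\subset Y$ is a smooth curve of type $(2,6)$ with no $3$-secant line, and the blow-up of $C$ is weak-Fano with divisorial anticanonical morphism.
\end{mainprop}

A smooth cubic preserved by a reflection has an Eckardt point, that is, one of its hyperplane sections is a cone (see Lemma~\ref{Lemm:symmetric}). On all other cubics, and in particular on a general one, Theorem~\ref{Thm:A} gives the statement of \cite{BL} unchanged.

\medskip

We now compare our argument with that of \cite{BL}, which is the only complete treatment known to us. The latter quotes the existence of an anticanonical K3 surface on a weak-Fano threefold, the irreducibility of several Hilbert schemes of curves in $\p^3$ and in $Y$, and the classification of \cite{JPR}. It also constructs, case by case, a quartic del Pezzo surface through $C$, and examples of curves on singular hyperquadric sections. None of this is needed below. The lists come from Castelnuovo's bound and three inequalities between intersection numbers. The $3$-secant lines come from the cone of curves of a cubic surface, and the quadrics through $C$ from a single lemma on cubic scrolls. Smallness is decided by a divisibility condition and by a covering involution. A dimension count gives density, and existence with it.

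Several ingredients are borrowed. From \cite{BL} we keep the use of Castelnuovo's bound, the curves on a smooth cubic surface, the covering involution, and the idea of a dimension count, applied there to the type $(2,6)$. The count of $2$-secant lines, which we reprove, and the use of cubic scrolls for curves on $Y$ are taken from Harris, Roth and Starr \cite{HRS}. For the linearly normal curves with $d\ge 2g+2$, Proposition~\ref{Prop:quadrics} is a special case of a theorem of Saint-Donat \cite{SD}. The numerical relations behind Lemma~\ref{Lemm:divisibility} are used throughout \cite{JPR}, and smallness is tested on a K3 surface in \cite{CM}. The analogous problem on a quadric threefold was solved by Schnattinger \cite{Sch}, by means of sextic K3 surfaces; there too, some types allow both a small and a divisorial morphism.

\medskip

Section~\ref{Sec:necessary} derives the two lists. Section~\ref{Sec:converse} studies the curves whose type is listed, and ends with the proof of Theorem~\ref{Thm:A}. The example of Proposition~\ref{Prop:B} is checked in Section~\ref{Sec:example}.

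\section{A weak-Fano blow-up forces the type to be listed}\label{Sec:necessary}

\subsection{Preliminaries}\label{Sec:prelim}

We use the following classical facts about $Y$. The group $\Pic(Y)$ is generated by the hyperplane class, so a surface of $Y$ is either a hyperplane section or of degree at least $6$. Hyperplane sections have isolated singularities, hence are normal. The lines of $Y$ are parametrised by a projective surface \cite{CG}. Only finitely many automorphisms of $\p^4$ preserve $Y$ \cite{MM}.

Let $\pi\colon X\to Y$ be the blow-up of $C$, and $E$ its exceptional divisor. We write $H$ for the hyperplane class and for all its pull-backs, and put
\[A=-K_X=2H-E,\]
so that $\Pic(X)=\Z A\oplus\Z H$. From $H^3=3$, $H^2E=0$, $HE^2=-d$ and $E^3=-\deg N_{C/Y}=2-2g-2d$ we get
\begin{gather}
AH^2=6,\qquad A^2H=12-d,\qquad A^3=22-4d+2g,\label{eq:numbers}\\
A^2(H-E)=10-3d+2g,\label{eq:plane}\\
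(A^2H)^2-(A^3)(AH^2)=d^2-12(g-1).\label{eq:hodge}
\end{gather}
If $\ell\ne C$ is a line of $Y$ and $\ell\cap C$ has length $m$, then $A$ has degree $2-m$ on the strict transform of $\ell$. Thus a $2$-secant line in $Y$ prevents $A$ from being ample, and a $3$-secant line prevents it from being nef.

Since $Y$ contains no plane, a smooth plane curve on $Y$ has type $(0,1)$, $(0,2)$ or $(1,3)$. For the other curves, Castelnuovo's bound \cite[p.~252]{GH} gives these upper bounds for $g$:
\begin{equation}\label{eq:castelnuovo}
\begin{array}{lcccccc}
\toprule
d&3&4&5&6&7&8\\
\midrule
C\text{ spans a }\p^3&0&1&2&4&6&9\\
C\text{ spans }\p^4&-&0&1&2&3&5\\
\bottomrule
\end{array}
\end{equation}

\subsection{The two lists}

\begin{prop}\label{Prop:lists}
Assume that $X$ is weak-Fano. Then $(g,d)\in\Lp$ if $C$ lies in a hyperplane, and $(g,d)\in\Lq$ otherwise.
\end{prop}

\begin{proof}
The even number $A^3$ is positive, so $A^3\ge2$, that is, $g\ge 2(d-5)$. As $A$ and $H$ are nef, we have $A^2H\ge0$ and the Hodge inequality $(A^2H)^2\ge(A^3)(AH^2)$, see \cite[\S1.6]{Laz}. Hence $12-d\ge\sqrt{12}$, so $d\le 8$; and $g\le 1+d^2/12$ by \eqref{eq:hodge}.

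If $C$ spans $\p^4$, then \eqref{eq:castelnuovo} and $g\ge2(d-5)$ leave only the types of $\Lq$.

Plane curves have their type in $\Lp$, so assume that $C$ spans a $\p^3$. Then $H-E$ is effective, and \eqref{eq:plane} gives $2g\ge 3d-10$. For $d=7,8$ this contradicts $g\le1+d^2/12$. For $d\le6$, comparison with \eqref{eq:castelnuovo} leaves $(0,3)$, $(1,4)$ and $(4,6)$.
\end{proof}

\section{Curves of the listed types and proof of Theorem~\ref{Thm:A}}\label{Sec:converse}

We first show that $X$ is weak-Fano in the cases claimed (\S\ref{Sec:hyperplane}--\S\ref{Sec:quadrics}). We then determine its anticanonical morphism (\S\ref{Sec:fano}--\S\ref{Sec:contracted}), and finally let the curve vary (\S\ref{Sec:density}).

\subsection{Trisecant lines in a hyperplane section}\label{Sec:hyperplane}

Two facts on surfaces are needed here. A normal cubic surface either is a cone over a smooth plane cubic or has only Du Val singularities \cite{BW}. On a smooth surface with $-K$ nef and $1\le K^2\le7$, the cone of curves is generated by the $(-1)$-curves and the $(-2)$-curves \cite[\S3]{DJT}.

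\begin{prop}\label{Prop:trisecant}
Assume that $(g,d)\in\Lq\cup\{(2,5),(3,6)\}$ and that $C$ lies in a hyperplane section $S$ of $Y$. Then $S$ has at most Du Val singularities and contains a $3$-secant line to $C$.
\end{prop}

\begin{proof}
Suppose that $S$ is a cone with vertex $v$. Projection from $v$ maps $C$ onto a smooth plane cubic, with some degree $k$. So $g\ge1$, and $d=3k+1$ or $d=3k$ according to whether $v\in C$ or not. For our types this forces $d=6$, $k=2$ and $v\notin C$. On the ruled surface obtained by blowing up $v$, both $C$ and $2H$ have degree $2$ on the fibres and degree $0$ on the exceptional section, so they are numerically equivalent. Then $2g-2=C\cdot(C-H)=6$, a contradiction. Hence $S$ is Du Val.

The strict transform $\tilde S\subset X$ of $S$ has class $H-E$, so $K_{\tilde S}=-H$ by adjunction. Let $\hat S$ be the minimal resolution of the normalisation of $\tilde S$. Normalisation and minimal resolution only subtract effective divisors from the canonical class, so $-H-K_{\hat S}$ is effective. On the other hand $K_{\hat S}+H$ is effective, because $\hat S$ is a resolution of the Du Val surface $S$. Therefore $-K_{\hat S}=H$, which is nef with square $3$.

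For each of our six types, the number \eqref{eq:plane} is negative. It is the square of the pull-back of $A$ to $\hat S$, which is therefore not nef. So $A\cdot\Gamma<0$ for some $(-1)$-curve or $(-2)$-curve $\Gamma\subset\hat S$. A $(-2)$-curve has $H\cdot\Gamma=0$, so it is mapped into a fibre of $\pi$ and has $A\cdot\Gamma\ge0$. Thus $H\cdot\Gamma=1$, and $\Gamma$ is mapped onto a line of $S$ whose strict transform has negative degree against $A$. This line is $3$-secant to $C$.
\end{proof}

\subsection{Quadrics through the curve}\label{Sec:quadrics}

A \emph{smooth cubic scroll} $\Sigma\subset\p^4$ is a smooth hyperplane section of the Segre variety $\p^1\times\p^2\subset\p^5$. It is the surface $\mathbb F_1$ embedded by $H=e+2f$, where $e$ is the $(-1)$-curve and $f$ a fibre. It is projectively normal and its ideal is generated by quadrics. The next lemma is an application of the base-point-free pencil trick.

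\begin{lemm}\label{Lemm:scroll}
Assume that $C$ spans $\p^4$ and has type $(0,5)$, $(1,5)$ or $(2,6)$. Put $k=1$ if $g=0$, and $k=2$ otherwise. Then either $C$ lies on a smooth cubic scroll with $C\cdot f=k$, or $g=2$ and $\OO_C(1)=3K_C$.
\end{lemm}

\begin{proof}
Let $L=\OO_C(1)$ and let $V\subset H^0(L)$ be the $5$-dimensional space of linear forms. Choose a line bundle $P$ of degree $k$ with two sections $s,t$ having no common zero; if $g=2$, then $P=K_C$. There is a $3$-dimensional space $U\subset H^0(L-P)$ with $sU+tU\subset V$. Indeed, for $g\ge1$ we have $V=H^0(L)$ and $h^0(L-P)=3$, while for $g=0$ the space $V$ is a hyperplane of $H^0(L)$ and $h^0(L-P)=5$.

Suppose that $sU+tU=V$. Then $\langle s,t\rangle$ and $U$ define a morphism $C\to\p^1\times\p^2\subset\p^5$, which is the given embedding of $C$ into a hyperplane of $\p^5$. This hyperplane cuts the Segre variety in a smooth cubic scroll, or in the union of a plane and a quadric surface. The second case is excluded because $C$ spans $\p^4$. In the first, $C\cdot f=\deg P=k$.

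Otherwise $\dim(sU\cap tU)\ge2$. As $s$ and $t$ have no common zero, $sU\cap tU=stU'$ for a space $U'\subset H^0(L-2P)$ with $sU'+tU'\subset U$. Since $\dim U'\ge2$, we get $sU'\cap tU'\ne0$, and in the same way a non-zero $w\in H^0(L-3P)$ with $sw,tw\in U'$. So $V$ contains the independent sections $s^3w$, $s^2tw$, $st^2w$, $t^3w$. For $g=0$ these four linear forms would vanish on the scheme $\{w=0\}$, of length $2$, which is absurd. For $g=1$ the degree of $L-3P$ is negative. So $g=2$, the degree of $L-3P$ is zero, and $L=3K_C$.
\end{proof}

\begin{prop}\label{Prop:quadrics}
Assume that $(g,d)\in\Lp$, or that $(g,d)\in\Lq$ and $C$ has no $3$-secant line in $Y$. Then $C$ is cut out on $Y$, as a scheme, by quadrics.
\end{prop}

\begin{proof}
If $(g,d)\in\Lq$, then $C$ spans $\p^4$ by Proposition~\ref{Prop:trisecant}. So for $g=0$ and $d\le4$, the curve $C$ is a rational normal curve in its span, and is an intersection of quadrics. By \eqref{eq:castelnuovo}, a curve of type $(1,3)$ is a plane section of $Y$, and a curve of type $(1,4)$ or $(4,6)$ spans a $\p^3$. In these last two cases $h^0(\OO_C(2))$ equals $8$ and $9$, so $C$ lies on two quadric surfaces, respectively on one, and these are irreducible. By comparing degrees, $C$ is the complete intersection of the two quadrics, respectively of the quadric with $Y$.

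For the three remaining types we apply Lemma~\ref{Lemm:scroll}. If $g=2$ and $\OO_C(1)=3K_C$, then $C$ is a curve $y^2=f_6(s,t)$ embedded by $[s^3:s^2t:st^2:t^3:y]$. It is the intersection of the cone over a twisted cubic with a quadric $y^2=q(x_0,\dots,x_3)$, so it is an intersection of four quadrics.

Now let $C$ lie on a smooth scroll $\Sigma$. The class $2H-C$ has degree $2-k$ on $f$ and $6-d$ on $H$, so it equals
\[0\ \text{ for }(2,6),\qquad f\ \text{ for }(1,5),\qquad e\ \text{ for }(0,5).\]
In the first two cases $|2H-C|$ is base-point-free, so the quadrics through $C$ cut out $C$ in $\p^4$. In the third they cut out the divisor $C+e$ of $\Sigma$. The line $e$ satisfies $C\cdot e=3$, so it is not contained in $Y$. Hence $Y$ cuts on $\Sigma$ a divisor $C+C'$ that does not contain $e$. As $C'\cdot e=3H\cdot e-C\cdot e=0$, the curves $C'$ and $e$ are disjoint. So the schemes $C+e$ and $C+C'$ intersect exactly in $C$.
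\end{proof}

\begin{coro}\label{Coro:weakFano}
Under the same assumptions, $|A|$ is base-point-free, $X$ is weak-Fano, and $C$ lies on a smooth hyperquadric section of $Y$.
\end{coro}

\begin{proof}
The sheaf $\mathcal I_{C/Y}(2)$ is globally generated, hence so is $\OO_X(A)$; and $A^3>0$ by \eqref{eq:numbers}. A general hyperquadric section through $C$ is smooth outside $C$, by Bertini's theorem. Along $C$, the differentials of the quadrics generate $N_{C/Y}^\vee(2)$. This bundle has rank $2>\dim C$, so the differential of a general quadric vanishes nowhere on $C$.
\end{proof}

\subsection{Bisecant lines and the Fano cases}\label{Sec:fano}

\begin{prop}\label{Prop:fano}
Let $(g,d)\in\Lp\cup\Lq$. Then $X$ is Fano if and only if $(g,d)$ is $(0,1)$ or $(1,3)$.
\end{prop}

\begin{proof}
For these two types $C$ is cut out on $Y$ by linear forms, so $|H-E|$ is base-point-free. No curve has degree zero against both $H$ and $H-E$, as they generate $\Pic(X)$. So their sum $A$ is base-point-free and positive on all curves, hence ample.

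For the other types it suffices to find a $2$-secant line in $Y$; the count is that of \cite[Lemma~4.2]{HRS}. On $C\times C$, let $\Delta$ be the diagonal and let $L_1,L_2$ be the two pull-backs of $\OO_C(1)$. Let $\mathcal F$ be the rank $2$ bundle whose fibre at $(p,q)$ consists of the linear forms on the line $\ell_{p,q}$ spanned by the divisor $p+q$. The determinant of the evaluation map $\mathcal F\to L_1\oplus L_2$ has divisor $\Delta$. So the kernels of the surjections $\mathcal F\to L_1$ and $\mathcal F\to L_2$, made of the forms vanishing at $p$ and at $q$, have classes $L_2-\Delta$ and $L_1-\Delta$. On $\ell_{p,q}$, the equation of $Y$ is divisible by the product of these two forms. The quotient is a section of $\mathcal F(L_1+L_2-2\Delta)$ that vanishes exactly where $\ell_{p,q}\subset Y$. The second Chern class of this bundle is
\[(2L_1+L_2-2\Delta)\cdot(L_1+2L_2-3\Delta)=5d(d-3)+12(1-g).\]
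This is positive for all eight types, so the section has a zero.
\end{proof}

\subsection{Contracted divisors}\label{Sec:contracted}

In this subsection $C$ satisfies the assumptions of Proposition~\ref{Prop:quadrics}, so $A$ is big and base-point-free. A prime divisor $D\subset X$ is contracted by the anticanonical morphism if and only if $A^2D=0$.

\begin{lemm}\label{Lemm:divisibility}
If $g\le1$ and some prime divisor $D$ is contracted, then $A^3$ divides $2(12-d)$. In particular, no divisor is contracted for the types $(0,2)$, $(0,3)$, $(0,4)$ and $(1,5)$.
\end{lemm}

\begin{proof}
Write $D\sim bA-cH$ with $b,c\in\Z$. The equality $A^2D=0$ reads $bA^3=c(12-d)$, so it is enough to show that $c$ divides $2$.

Let $M\in|A|$ be general. By Bertini's theorem $M$ is smooth and irreducible and $D|_M$ is reduced; moreover $K_M=0$. The number \eqref{eq:hodge} is non-zero, so $A^2D$ and $AHD$ cannot both vanish. Hence $D|_M\ne0$. As $D|_M$ is orthogonal to the nef and big class $A|_M$, it has negative square by the Hodge index theorem. Some component $\Gamma$ of $D|_M$ therefore satisfies
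\[0>D\cdot\Gamma\ge\Gamma^2\ge-2.\]
Since $A\cdot\Gamma=0$, we have $D\cdot\Gamma=-c\,(H\cdot\Gamma)$, and so $c$ divides $2$.

For the four types named, the pair $(A^3,2(12-d))$ equals $(14,20)$, $(10,18)$, $(6,16)$ and $(4,14)$.
\end{proof}

The lemma says nothing about the types $(0,5)$ and $(2,6)$, for which $A^3=2$. For these we use the double cover of $\p^3$.

\begin{prop}\label{Prop:involution}
For the types $(0,5)$ and $(2,6)$, some divisor is contracted if and only if $C$ is symmetric.
\end{prop}

\begin{proof}
Recall that $C$ spans $\p^4$. Four general sections of $A$ define a morphism $\varphi\colon X\to\p^3$, generically finite of degree $A^3=2$. Let $\tau$ be the birational involution of $X$ that exchanges the two sheets.

The map $\tau$ is an isomorphism in codimension $1$. Indeed, let $p,q\colon W\to X$ be birational morphisms with $W$ smooth and $q=\tau p$. As $\varphi p=\varphi q$ and $K_X=\varphi^*\OO(-1)$, the Jacobian divisors of $p$ and $q$ are linearly equivalent. An effective exceptional divisor does not move, so they are equal, and $p$ and $q$ contract the same divisors. Thus $\tau$ acts on $\Pic(X)$, and it fixes $A$.

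The ramification divisor of $\varphi$ has class $K_X+4A=3A$. Write it as $R_0+R_1$, where $R_0$ gathers the contracted components. Then $R_1$ is reduced and is fixed pointwise by $\tau$. Also $R_1\ne0$, because $A^2R_1=3A^3>0$.

Suppose that a prime divisor $D$ is contracted. Then so is $\tau(D)$. The classes orthogonal to $A^2$ form a group of rank $1$, so the class of $\tau(D)$ is a positive multiple of that of $D$; as $\tau^2=1$, they are equal. Fixing $A$ and $D$, the map $\tau$ acts trivially on $\Pic(X)$. Since it preserves $|H|$, it is induced by an involution $\sigma$ of $\p^4$ preserving $Y$. Since it preserves $|E|=\{E\}$, we have $\sigma(C)=C$. The fixed locus of $\sigma$ consists of a line and a plane, or of a point and a hyperplane. It contains the image of a component of $R_1$, which is either $C$ or a surface of $Y$, and hence lies in no plane. So $\sigma$ is a reflection.

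Conversely, suppose that a reflection $\sigma\colon y\mapsto-y$ preserves $Y$ and $C$. If a quadratic form vanishes on $C$, then so does its odd part. This part is the product of $y$ with a linear form, so it is zero. Thus all sections of $A$ are invariant, and $\tau$ is the lift of $\sigma$. The only divisor that it fixes pointwise is the strict transform of $Y\cap\{y=0\}$. Hence $R_1\sim H$, and $R_0\sim3A-H$ is not zero.
\end{proof}

\begin{lemm}\label{Lemm:symmetric}
Assume that $(g,d)\in\Lq$ and that the reflection $[x:y]\mapsto[x:-y]$, where $x=(x_0,\dots,x_3)$, preserves $Y$ and $C$. Then $(g,d)=(2,6)$, the cubic $Y$ has an equation $l(x)y^2=G(x)$, and $C$ lies on the cone with vertex $v=[0:1]$ over a twisted cubic $T\subset\p^3$ that meets the plane cubic curve $\{l=G=0\}$.
\end{lemm}

\begin{proof}
Since $C$ spans $\p^4$, the reflection acts non-trivially on it. So projection from $v$ maps $C$ with degree at least $2$ onto a curve $T$ spanning $\p^3$, and $6\ge d\ge2\deg T\ge6$. Hence $d=6$, $v\notin C$, and $T$ is a twisted cubic. The equation of $Y$ is even or odd in $y$. Being irreducible it is even, and so it reads $ly^2=G$. As $Y$ is smooth, $l$ is non-zero and does not divide $G$; in particular $Y\cap\{l=0\}$ is a cone. Any point of $C\cap\{l=0\}$ projects to a point of $T$ where $l=G=0$.
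\end{proof}

\subsection{Density and existence}\label{Sec:density}

If a smooth curve has normal bundle $N$ in a smooth projective variety, then each component of the Hilbert scheme through it has dimension between $\chi(N)$ and $h^0(N)$, see \cite[\S I.2]{Kol}. In particular, all components of $\Hilb$ have dimension at least $\chi(N_{C/Y})=2d$.

\begin{prop}\label{Prop:density}
Let $(g,d)\in\Lq$. Then $\Hilb$ is not empty, and the curves that are symmetric or have a $3$-secant line in $Y$ form a closed subset of dimension less than $2d$.
\end{prop}

\begin{proof}
A smooth hyperplane section of $Y$ is the blow-up of $\p^2$ at six points. Consider the conics through two of these points, the conics through one, the cubics through four, and the quartics through five with a double point at the first. These systems are big and base-point-free on the cubic surface. Their general members are smooth irreducible curves of types $(0,4)$, $(0,5)$, $(1,5)$ and $(2,6)$. So $\Hilb\neq\emptyset$.

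The subset in question is closed, because the lines of $Y$ form a projective variety and only finitely many reflections preserve $Y$. We divide it into three parts.

\smallskip
\emph{Curves in a hyperplane.} A hyperplane section containing such a curve is Du Val by Proposition~\ref{Prop:trisecant}. On its minimal resolution $K=-H$, so the strict transform of the curve has a normal bundle of degree $2g-2+d$, with $h^0=d+g-1$. Letting the hyperplane vary, we get dimension at most $d+g+3$. This is less than $2d$, since $g\le d-4$.

\smallskip
\emph{Curves that span $\p^4$ and have a $3$-secant line in $Y$.} The proof of Proposition~\ref{Prop:quadrics} shows that a curve of type $(0,4)$, $(1,5)$ or $(2,6)$ spanning $\p^4$ is an intersection of quadrics, so it has no $3$-secant line. Thus the type is $(0,5)$. Suppose that this part has dimension at least $10$. As the lines of $Y$ form a surface, one line $\ell\subset Y$ is $3$-secant to all members of an irreducible family of dimension at least $8$. Let $Z\subset Y$ be the closure of their union. Let $Z'\to Z$ be the blow-up of $\ell$ if $Z=Y$, and a resolution if $Z$ is a surface.

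The strict transforms of the curves sweep out a dense subset of $Z'$. By generic smoothness, the normal bundle $N$ of a general one, $C'\simeq\p^1$, is generated by its sections at a general point. So $N$ has no summand of negative degree, and $\chi(N)=h^0(N)\ge8$. If $Z=Y$, this contradicts $\chi(N)=-K_{Z'}\cdot C'\le10-3$. If $Z$ is a surface, it gives $C'^2\ge7$. But $Z$ spans $\p^4$, so $\deg Z\ge6$, and the Hodge index theorem gives the contradiction $25=(H\cdot C')^2\ge6\cdot7$.

\smallskip
\emph{Symmetric curves with no $3$-secant line in $Y$.} By Lemma~\ref{Lemm:symmetric}, we have $2d=12$. Fix one of the finitely many reflections. The cone over $T$ is a cubic surface spanning $\p^4$, so it is not contained in $Y$, and $T$ determines $C$ up to finitely many choices. Twisted cubics form a single orbit of $\mathrm{PGL}_4$, of dimension $12$, and a general one misses the curve $\{l=G=0\}$. So this part has dimension at most $11$.
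\end{proof}

\subsection{Conclusion: the proof of Theorem~\ref{Thm:A}}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
\ref{A1} The assertion on the type is Proposition~\ref{Prop:lists}. Since $A$ is nef, there is no $3$-secant line in $Y$. So Corollary~\ref{Coro:weakFano} applies and gives the rest.

\ref{A2} and \ref{A3} The threefold $X$ is weak-Fano by Corollary~\ref{Coro:weakFano}. By Proposition~\ref{Prop:fano}, it is Fano exactly for the types $(0,1)$ and $(1,3)$. For $(1,4)$ and $(4,6)$, the class $H-E$ is effective and $A^2(H-E)=0$ by \eqref{eq:plane}, so the anticanonical morphism is divisorial. It is small for $(0,2)$, $(0,3)$, $(0,4)$ and $(1,5)$ by Lemma~\ref{Lemm:divisibility}. For $(0,5)$ and $(2,6)$ it is divisorial exactly when $C$ is symmetric (Proposition~\ref{Prop:involution}), and this forces the type to be $(2,6)$ (Lemma~\ref{Lemm:symmetric}).

\ref{A4} This follows from Proposition~\ref{Prop:density}, as every component of $\Hilb$ has dimension at least $2d$.
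\end{proof}

\begin{rem}
We also recover the numerical form of the criterion in \cite{BL}: $X$ is weak-Fano exactly when $d\le6$, $g\ge2(d-5)$ and $C$ has no $3$-secant line in $Y$. Indeed, by \S\ref{Sec:prelim} the two inequalities allow only the listed types together with $(2,5)$ and $(3,6)$. Curves of these two types lie in a hyperplane by \eqref{eq:castelnuovo}, so they have a $3$-secant line in $Y$ by Proposition~\ref{Prop:trisecant}.
\end{rem}

\section{An example of a symmetric curve}\label{Sec:example}

Since Proposition~\ref{Prop:B} contradicts a published statement, we exhibit the contracted curves directly, without using Proposition~\ref{Prop:involution}.

\begin{proof}[Proof of Proposition~\ref{Prop:B}]
Put $l=x_0+2x_3$ and $G=x_0^3+2x_1^3+x_2^3+2x_3^3$. At a singular point of $Y$ we would have $x_1=x_2=0$, $y^2=3x_0^2=3x_3^2$ and $ly=0$, which forces all coordinates to vanish. So $Y$ is smooth. The curve $C$ is a smooth curve of genus $2$ in its tricanonical embedding, and it lies on $Y$ because
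\[(s^3+2t^3)(s^6+t^6)=s^9+2s^6t^3+s^3t^6+2t^9.\]
It is cut out by $y^2=x_0^2+x_3^2$ and by the three quadratic equations of the twisted cubic $T=\{[s^3:s^2t:st^2:t^3]\}$. Hence it has no $3$-secant line, and $A$ is base-point-free with $A^3=2$.

We view $T$ and the smooth plane cubic $B=\{l=G=0\}$ inside $\p^3=\{y=0\}$, and put $v=[0:0:0:0:1]$. For each $p\in B$, the line $\langle v,p\rangle$ lies on $Y$. Every point of $\p^3$ lies on a chord or on a tangent of $T$. The elliptic curve $B$ is contained neither in the tangent surface of $T$, whose plane sections have rational components, nor in a quadric cone. So a general $p\in B$ lies on a chord $m$ joining two distinct points of $T$ where $s^6+t^6\ne0$.

The plane $\langle v,m\rangle$ then meets $C$ in four points, no three of them collinear and none of them on $\langle v,p\rangle$. It cuts $Y$ in the line $\langle v,p\rangle$ and a conic through these four points. The nef divisor $A$ has degree at most $2\cdot2-4=0$ on the strict transform of the conic, which is therefore contracted. As $p$ varies we obtain infinitely many contracted curves, so the anticanonical morphism is divisorial.
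\end{proof}

\begin{rem}
In \cite{BL}, smallness is deduced from the absence of these blow-ups from the tables of \cite{JPR}. That classification starts from the assertion, quoted in \cite[\S1]{JPR}, that the non-trivial fibres of a divisorial anticanonical morphism are conics when the divisor is mapped onto a curve. In our example, the three lines joining $v$ to the points of $T\cap\{l=0\}$ lie on $Y$, are $2$-secant to $C$, and meet at $v\notin C$. So one fibre contains three distinct curves. This seems to be why the example escapes the tables.
\end{rem}

\begin{rem}
For a symmetric curve, the involution $\tau$ is an automorphism that acts trivially on $\Pic(X)$. Such curves must therefore also be excluded from the computation of this action in \cite[\S3.3]{BL}. By Theorem~\ref{Thm:A}\ref{A4}, statements about a general curve of type $(2,6)$, on any smooth cubic threefold, are not affected.
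\end{rem}

\end{document}
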